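\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{theo}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{coroll}[defin]{Corollary}
\newtheorem{lemma}[defin]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{{M^\sigma}}
\newcommand{\veps}{\varepsilon}
\newcommand{\tphi}{\widetilde\phi}
\newcommand{\st}[1]{\langle #1\rangle}
\def\d{\partial}
\def\div{{\rm div}\,}

\title{\large\bfseries STRIATED REGULARITY FOR NON-HOMOGENEOUS IDEAL FLUIDS:\\
ENDPOINT SMOOTHNESS AND OPTIMAL DECAY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsubsection*{Abstract}
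{\small We prove local existence, uniqueness and propagation of striated regularity for the
density-dependent incompressible Euler system in $\R^N$, $N\geq2$, when tangential smoothness is measured
in the endpoint space $B^0_{\infty,1}$. This covers planar vortex patches with any $\mc C^{1,\rm Dini}$ boundary.
The pressure gradient need not be square integrable. In the plane, for $u_0\in L^p$ and $\nabla u_0\in L^q$,
the known condition $1/p+1/q\geq1/2$ becomes $1/p+1/q>\pi^{-1}\arcsin({\rm At})$, where ${\rm At}$ is the Atwood number.
We show by smooth counterexamples that this threshold cannot be lowered.
For H\"older striations we also obtain a continuation criterion and, in the plane, a lifespan which tends to infinity
as the density gradient tends to zero.}

\section{Introduction}

This paper deals with the propagation of geometric structures by the system
\begin{equation}\label{eq:E}
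\left\{\begin{array}{l}
\d_t\rho+u\cdot\nabla\rho=0\\[1ex]
\rho\,(\d_tu+u\cdot\nabla u)+\nabla\Pi=0\\[1ex]
\div u=0\,,
\end{array}\right.
\end{equation}
for the density $\rho$, the velocity $u$ and the pressure $\Pi$ of an ideal incompressible fluid filling $\R^N$.
The density will always lie between two constants $0<\rho_*\leq\rho^*$. The vorticity is
$\Omega=\nabla u-{}^t\nabla u$; in the plane we also write $\omega=\d_1u^2-\d_2u^1$.

\medskip
For constant density, the subject started with vortex patches. Chemin \cite{Ch} proved that a
$\mc C^{1,\veps}$ boundary keeps its regularity for all times (see also \cite{BC} and \cite{Se}).
His method propagates \emph{striated regularity}, that is, additional smoothness along a family of vector-fields
carried by the flow. Gamblin and Saint-Raymond \cite{GSR} and Danchin \cite{D99} extended it, locally in time, to higher
dimensions, and Bae and Kelliher \cite{BK} recast it in terms of the velocity.
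In all these works tangential smoothness is of H\"older type. Recently Lee \cite{Lee} went below the H\"older scale for planar
patches, by solving the contour equation in spaces $\mc C^{1,\varphi}$ whose modulus $\varphi$ obeys certain structural assumptions.
The isotropic theory, for its part, reaches the endpoint space $B^1_{\infty,1}$ (see \cite{PP}, and \cite{DF} for variable density),
and it fails in $B^1_{\infty,r}$ for $1<r<\infty$ (see \cite{SK}).

For system \eqref{eq:E}, the reference result is due to Fanelli \cite{F12}. He propagated striated regularity along
vector-fields with components and divergence in $\mc C^\veps$, assuming that
\begin{equation}\label{eq:old}
u_0\in L^p,\qquad\Omega_0\in L^q\cap L^\infty,\qquad\frac1p+\frac1q\geq\frac12\,.
\end{equation}
This condition, which also appears for regular data in \cite{DF}, serves to solve the pressure equation in $L^2$.
Slower decay has been reached under further restrictions on the density, such as small oscillation (see \cite{D10}).
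Suleiman \cite{Su} can even handle growing planar velocities, provided they have a rotational symmetry whose order is large compared with $\rho^*/\rho_*$.
For regular solutions, continuation criteria are proved in \cite{DF}, \cite{BLS}, \cite{F25a} and \cite{Pan}, and long lifespans for
nearly homogeneous planar fluids in \cite{DF}, \cite{BLMN} and \cite{Pan}. Vortex patches for the related Boussinesq system are studied in \cite{HH}.

\medskip
Here we improve the main theorem of \cite{F12} in three directions.

First, tangential smoothness is lowered to the endpoint $B^0_{\infty,1}$, with vector-fields whose divergence is merely bounded.
As far as we know, this is new even for constant density. In the H\"older case, the assumption on the divergence is removed altogether.

Second, for densities with arbitrarily large variations, the number $1/2$ in \eqref{eq:old} is replaced by a number strictly smaller than $1/N$.
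In the plane the new condition reads
\begin{equation}\label{eq:new}
\frac1p+\frac1q\,>\,\frac1\pi\,\arcsin\frac{\rho^*-\rho_*}{\rho^*+\rho_*}\,,
\end{equation}
and the right-hand side is the best possible. Both facts seem to be new even for $\mc C^\infty$ data.
In particular, the existence theory for non-decaying velocities, valid for constant density (see \cite{PP}), breaks down
for arbitrarily small density variations.

Third, we show that H\"older striated solutions persist as long as $\nabla u\in L^1_t(L^\infty)$, and that in the plane they live for a time
at least of order $\log\log(1/\|\nabla\rho_0\|_{L^\infty})$. The lower bound of \cite{F12} stays finite in the homogeneous limit.

The endpoint is reached by transporting the tangential derivative $\d_Xu$ rather than $\d_X\Omega$. The latter would have regularity index $-1$,
which is excluded in the usual transport estimates. The equation for $\d_Xu$ is written down in \cite{F25b}, where its right-hand side, the tangential derivative of $\nabla\Pi$,
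is identified as an obstruction to $L^\infty$ bounds. Lemmas \ref{l:Q} and \ref{l:lip} below allow us to control that term in $B^0_{\infty,1}$.
As for decay, we estimate the pressure in a Morrey space which only sees large scales. The threshold is then dictated by the H\"older exponent for
elliptic equations with measurable coefficients, which Piccinini and Spagnolo \cite{PS} computed in the plane.

\medskip
The plan is as follows. Section \ref{s:res} contains the main statements, and section \ref{s:tools} the tools.
Existence and uniqueness are proved in section \ref{s:proof}. We study the lifespan in section \ref{s:life} and vortex patches in section \ref{s:patch}.
The counterexamples are built in section \ref{s:opt}.

\section{Basic definitions and main results}\label{s:res}

Throughout the paper, $\|\cdot\|$ without subscript is the $L^\infty$ norm. We set $\d_Xf=X\cdot\nabla f$ and $D_t=\d_t+u\cdot\nabla$.
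When $X=(X_\lambda)_{1\leq\lambda\leq m}$ is a family of vector-fields, every norm involving $X$ is meant as a maximum over $\lambda$.

\begin{defin}
A family $X$ is \emph{non-degenerate} if there is a number $\Lambda$ with the following property. For almost every $x$, there is a hyperplane all of whose unit
vectors can be written as $\sum c_\lambda X_\lambda(x)$ with $\sum|c_\lambda|\leq\Lambda$. The least such number is denoted by $\Lambda(X)$.
\end{defin}

For bounded continuous fields this is equivalent, by Cramer's rule, to the condition $I(X)>0$ of \cite{D99} and \cite{F12}.
If $\psi_t$ is the flow of $u$, the evolution of a family $X_0$ is defined by $X(t)\circ\psi_t=\d_{X_0}\psi_t$.

Decay will be measured, for $0<\sigma\leq N/2$, by the Morrey norm
$$
\|f\|_\M:=\sup_{x\in\R^N,\;r\geq1}r^{\sigma-N/2}\,\|f\|_{L^2(B(x,r))}\,.
$$
Note that $M^{N/2}=L^2$, and that $L^s\subset\M$ for $2\leq s\leq N/\sigma$.

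There exist $\sigma_*\in[0,1[$ and $C$, depending only on $N$ and $\rho^*/\rho_*$, such that
\begin{equation}\label{eq:DG}
\|\nabla\phi\|_{L^2(B(x,r))}\leq C\,(r/r')^{N/2-\sigma_*}\,\|\nabla\phi\|_{L^2(B(x,r'))}\qquad(r\leq r')
\end{equation}
for every $H^1$ solution of $\div(a\nabla\phi)=0$ in $B(x,r')$, where $a$ is any measurable function with $1/\rho^*\leq a\leq1/\rho_*$
(see subsection \ref{ss:ell}). We fix such an exponent. For $N=2$ we take
\begin{equation}\label{eq:sigma}
\sigma_*=1-\frac4\pi\arctan\sqrt{\frac{\rho_*}{\rho^*}}=\frac2\pi\arcsin\frac{\rho^*-\rho_*}{\rho^*+\rho_*}\,.
\end{equation}

Our main result is the following.

\begin{theo}\label{t:main}
Let $N\geq2$, and let $\B$ be either $B^0_{\infty,1}$ or $\mc C^\veps$ with $0<\veps<1$. Let $p,q\in\,]1,\infty]$ satisfy
$$
\frac1p+\frac1q>\frac{\sigma_*}N\,,\qquad\mbox{and set}\qquad\sigma:=\min\Bigl\{\frac N2\,,\,\frac Np+\frac Nq\Bigr\}.
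$$
Let $X_0$ be a non-degenerate family in $\B$; if $\B=B^0_{\infty,1}$, assume also that $\div X_0\in L^\infty$.
Let $\rho_0,u_0\in W^{1,\infty}$ be such that $\rho_*\leq\rho_0\leq\rho^*$, $\div u_0=0$ and
$$
u_0\in L^p,\qquad\nabla u_0\in L^q,\qquad\d_{X_0}\rho_0\in\B,\qquad\d_{X_0}u_0\in\B\,.
$$

Then, for some $T>0$, system \eqref{eq:E} has a unique solution with these data such that
\begin{equation}\label{eq:class}
\rho,\;u,\;\nabla\Pi\in L^\infty([0,T];W^{1,\infty})\qquad\mbox{and}\qquad\nabla\Pi\in L^\infty([0,T];\M)\,.
\end{equation}
In addition, $u-u_0\in L^\infty([0,T];\M)$, the function $\Lambda(X(t))$ is bounded on $[0,T]$, and
$$
X,\quad\d_X\rho,\quad\d_Xu,\quad\d_X\nabla\Pi\quad\in\quad L^\infty([0,T];\B)\,.
$$
\end{theo}

\begin{rem}
All the data considered in \cite{F12} are covered, with $\M=L^2$ (see corollary \ref{c:data} and the lines following it).
Taking constant fields, one also covers $B^1_{\infty,1}$ data with the above decay.
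Since $\sigma_*<1$, the condition $1/p+1/q\geq1/N$ suffices for every density ratio.
\end{rem}

In the plane the decay assumption is exactly \eqref{eq:new}, and its constant is optimal.

\begin{theo}\label{t:opt}
Let $N=2$ and $\rho_*<\rho^*$. Let $1<q\leq p\leq\infty$ satisfy $1/p+1/q<\sigma_*/2$.

Then there exist $\rho_0$ and $u_0$, smooth and bounded with all their derivatives, with $\rho_*\leq\rho_0\leq\rho^*$, $\div u_0=0$,
$u_0\in L^p$ and $\nabla u_0\in L^q$, for which system \eqref{eq:E} has no solution with $\rho,u\in W^{1,\infty}([0,T]\times\R^2)$,
whatever $T>0$ may be.
\end{theo}

Observe that solutions in the class \eqref{eq:class} are Lipschitz in $(t,x)$, and that theorem \ref{t:opt} asks no decay of the solution.
We do not settle the case of equality in \eqref{eq:new}, and we claim no optimality for $q>p$ or $N\geq3$.

\section{Tools}\label{s:tools}

Basic facts about dyadic blocks, such as Bernstein's inequalities, can be found in chapter 2 of \cite{BCD}.

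\subsection{Littlewood-Paley decomposition and weighted Besov spaces}

Let $\chi$ be a smooth radial function, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. For $j\in\Z$, set $S_j=\chi(2^{-j}D)$ and $\dot\Delta_j=S_j-S_{j-1}$.
The non-homogeneous blocks are $\Delta_0=S_0$ and $\Delta_j=\dot\Delta_j$ for $j\geq1$.

We treat both cases of theorem \ref{t:main} at once, by means of a space $\ell$ of sequences $(c_j)_{j\geq0}$. Its norm is one of the following:
\begin{itemize}
\item[(a)] $\|c\|_\ell=\sup_j2^{j\veps}|c_j|$;
\item[(b)] $\|c\|_\ell=\sum_jw_j|c_j|$, where $w_0=1$, $\,w_j\leq w_{j+1}\leq\sqrt2\,w_j$ and $w_j\to\infty$.
\end{itemize}
From now on, $\B$ is the space with norm $\bigl\|(\|\Delta_jf\|)_j\bigr\|_\ell$. Case (a) gives $\mc C^\veps$.
Finitely many summable sequences always lie in a common space of type (b): it suffices to multiply the weight by $\sqrt2$ at indices $j_1<j_2<\dots$ such that
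the tails starting at $j_n$ are less than $2^{-n}$. Hence the theorem for $B^0_{\infty,1}$ follows from case (b), with a weight depending on the data.

Set $c^*_j=\sum_k2^{-|j-k|}|c_k|$. In both cases we have
\begin{equation}\label{eq:ell}
\|c^*\|_\ell\lesssim\|c\|_\ell\qquad\mbox{and}\qquad\sum_{j>J}|c_j|\leq\kappa_J\|c\|_\ell\,,\quad\mbox{with }\ \kappa_J\to0\,;
\end{equation}
namely, $\kappa_J=C2^{-J\veps}$ in case (a) and $\kappa_J=1/w_J$ in case (b).

We fix $\gamma\in\,]0,1[$ such that $(2^{-j\gamma})_j\in\ell$, and we denote by $[\,\cdot\,]_\theta$ the H\"older seminorm of order $\theta\in\,]0,1]$.
As $\|\Delta_j(bf)-b\Delta_jf\|\lesssim2^{-j\theta}[b]_\theta\|f\|$, we have
\begin{equation}\label{eq:prod}
\|bf\|_\B\lesssim(\|b\|+[b]_\gamma)\,\|f\|_\B\,.
\end{equation}
Finally, if $h$ is a Schwartz function, $h_\delta=\delta^{-N}h(\cdot/\delta)$ and $v$ is a Lipschitz field, then
\begin{equation}\label{eq:comm}
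\bigl\|[\d_v,h_\delta*]f\bigr\|\leq C_h\,\|\nabla v\|\,\min\{\|f\|,\,\delta\|\nabla f\|\}\,.
\end{equation}
Indeed, the commutator equals $\int h_\delta(x-y)(v(x)-v(y))\cdot\nabla f(y)\,dy$, which can be bounded either directly or after an integration by parts.

\subsection{Paradifferential calculus along vector-fields}

Let $X$ be a family in $\B$, and let $x_j=\|\Delta_jX\|$. We define
$$
\begin{array}{lll}
\Gamma=\|X\|_\B\,,&e_j=2^{-j\veps}\,\Gamma&\mbox{in case (a)},\\[1ex]
\Gamma=\|X\|_\B+\|\div X\|\,,\quad&e_j=x_j^*+2^{-j}\|\div X\|\quad&\mbox{in case (b)}.
\end{array}
$$
Then $\|e\|_\ell\lesssim\Gamma$ and $x_j^*+2^{-j}\|S_jX\|_{W^{1,\infty}}\lesssim e_j$.

We shall use a block by block version of the paravector-field of \cite{D99}. Set $Z_j=S_jX\cdot\nabla$, and
$\tau_j(f)=\|Z_j\Delta_jf\|$ for $j\geq1$, with $\tau_0(f)=0$. Define
$$
\st f_1:=\bigl\|(\tau_j(f))_j\bigr\|_\ell\qquad\mbox{and}\qquad\st f_0:=\bigl\|(2^{-j}\tau_j(f))_j\bigr\|_\ell\,.
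$$

\begin{lemma}\label{l:calc}
For bounded $f$, the following inequalities hold whenever their right-hand sides are finite.
\begin{itemize}
\item[(i)] $\st f_1\lesssim\|\d_Xf\|_\B+\Gamma\|\nabla f\|$ \ and \ $\|\d_Xf\|_\B\lesssim\st f_1+\Gamma\|\nabla f\|$.
\item[(ii)] $\st{\nabla f}_0+\st{h_\delta*f}_1\lesssim\st f_1+\Gamma\|\nabla f\|$ uniformly in $\delta$, \ and \
$\st{\nabla\Delta^{-1}f}_1\lesssim\st f_0+\Gamma\|f\|$.
\item[(iii)] $\st{bf}_0\lesssim\|b\|\st f_0+\Gamma\,[b]_\theta\|f\|$, \ provided that $(2^{-j\theta})_j\in\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), it is enough to bound by $Ce_j\|\nabla f\|$ the function
$$
\Delta_j\d_Xf-Z_j\Delta_jf=[\Delta_j,Z_j]f+\sum_{k>j}\Delta_j(\Delta_kX\cdot\nabla f)\,.
$$
The commutator is handled by \eqref{eq:comm}. The $k$-th term of the sum is $O(x_k\|\nabla f\|)$, which settles case (a), and also the terms $k\leq j+3$ in case (b).
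For $k\geq j+4$, spectral localization allows us to replace $f$ by $f_k=f-S_{k-3}f$, which is $O(2^{-k}\|\nabla f\|)$. Writing
$\Delta_kX\cdot\nabla f_k=\div(f_k\Delta_kX)-f_k\,\Delta_k\div X$, we bound the $k$-th term by
$C(2^{j-k}x_k+2^{-k}\|\div X\|)\|\nabla f\|$. Summation over $k$ gives the claim.

By \eqref{eq:comm}, $\|Z_j(h_\delta*\Delta_jf)\|\lesssim\tau_j(f)+2^je_j\|\Delta_jf\|$ for $j\geq1$. On such a block, a homogeneous multiplier of degree $d$
acts as $2^{jd}h_{2^{-j}}*$ for a fixed Schwartz function $h$. This proves (ii).

Point (iii) follows from the kernel estimate $\|\nabla\Delta_j(bf)-b\nabla\Delta_jf\|\lesssim2^{j(1-\theta)}[b]_\theta\|f\|$.
\end{proof}

For divergence-free fields $v$ and $w$, set $Q(v,w)=\sum_{i,k}\d_iv^k\d_kw^i=\div\div(v\otimes w)$. The two expressions of this symmetric form
allow us to avoid any loss at the endpoint.

\begin{lemma}\label{l:Q}
Let $u\in W^{1,\infty}$ be divergence-free, and set $Q=Q(u,u)$ and $U=\|\nabla u\|$. Then
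$$
\sup_{j\in\Z}\|\dot\Delta_jQ\|\lesssim U\,\|\Omega\|\qquad\mbox{and}\qquad\st Q_0\lesssim U\,\bigl(\|\d_Xu\|_\B+\Gamma U\bigr)\,.
$$
\end{lemma}

\begin{proof}
Let $u_k=\dot\Delta_ku$ and $\widetilde u_k=u_k+2u_{k-1}+2u_{k-2}$. A telescopic sum and spectral localization give
\begin{equation}\label{eq:Q}
\dot\Delta_jQ=\dot\Delta_jQ(S_{j+3}u,S_{j+3}u)+\sum_{k>j+3}\dot\Delta_j\,\div\div(u_k\otimes\widetilde u_k)\,.
\end{equation}
By the Biot-Savart law, $\|u_k\|\lesssim2^{-k}\|\Omega\|$, so the sum is $O(\|\Omega\|^2)$. Since $\dot\Delta_jQ(S_{j-4}u,S_{j-4}u)=0$,
the first term is $O(U\|\Omega\|)$. This is the first inequality.

For the second one, let $d_k=\tau_k(u)+Ue_k$. By lemma \ref{l:calc}, $\|d\|_\ell\lesssim\|\d_Xu\|_\B+\Gamma U$.
Let $D_{jk}$ be the sum of the $d_n$ for $n$ between $j$ and $k$, both included. We have
$$
\|Z_j\Delta_ku\|+2^{-k}\|Z_j\nabla\Delta_ku\|\lesssim D_{jk}\qquad(j,k\geq0)\,.
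$$
For $j=k$ this follows from Bernstein's inequality and the bound on $\nabla S_kX$. In general, one adds the contribution of $S_jX-S_kX$.

Now take $j\geq1$, apply $Z_j$ to \eqref{eq:Q}, and commute it with $\Delta_j$ and with $\Delta_j\div\div$ by means of \eqref{eq:comm}. Leibniz's rule yields
$$
\tau_j(Q)\lesssim2^je_jU^2+U\sum_{k=0}^{j+3}2^kD_{jk}+2^{2j}\sum_{k>j+3}\bigl(2^{j-2k}e_jU^2+2^{-k}UD_{jk}\bigr)\lesssim2^j\,U\,d_j^*\,.
$$
We conclude by \eqref{eq:ell}.
\end{proof}

Suppose now that $X$ is non-degenerate, and let $\Lambda=\Lambda(X)$. For every matrix $F$ and almost every $x$,
\begin{equation}\label{eq:alg}
|F|\lesssim|{\rm tr}\,F|+|F-{}^tF|+\Lambda\max_\lambda|FX_\lambda(x)|\,.
\end{equation}
To see this, work in an orthonormal basis whose first $N-1$ vectors span the hyperplane attached to $x$. The last term controls the first $N-1$ columns.
The skew-symmetric part and the trace then control the last column. Linear algebra of this kind goes back to \cite{Ch}, \cite{Se} and \cite{GSR}.
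It gives the following substitute for Chemin's logarithmic estimate.

\begin{lemma}\label{l:lip}
There is $c_0>0$ with the following property. If $J\geq0$ is an integer such that $\Lambda\Gamma\kappa_J\leq c_0$, then every bounded field $v$ satisfies
$$
\|\nabla(v-S_Jv)\|\lesssim\|\div v\|+\|\nabla v-{}^t\nabla v\|+\Lambda\kappa_J\st v_1\,.
$$
\end{lemma}

\begin{proof}
For $n\geq J$, let $v_n=(S_n-S_J)v$ and $m_n=\max_{J\leq k\leq n}\|\nabla v_k\|$, which is finite. Writing $X=S_jX+\sum_{k>j}\Delta_kX$ and exchanging the sums, we get
$$
\d_Xv_n=\sum_{J<j\leq n}Z_j\Delta_jv+\sum_{k>J+1}\Delta_kX\cdot\nabla v_{\min\{k-1,n\}}\,.
$$
Hence $\|\d_Xv_n\|\leq\kappa_J(\st v_1+\Gamma m_n)$. Applying \eqref{eq:alg} to the Jacobian matrices of $v_J,\dots,v_n$, we find
$$
m_n\leq C\bigl(\|\div v\|+\|\nabla v-{}^t\nabla v\|+\Lambda\kappa_J\st v_1\bigr)+Cc_0\,m_n\,.
$$
For small $c_0$ the last term is absorbed, and we let $n\to\infty$.
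\end{proof}

\begin{coroll}\label{c:data}
Let $\rho\in W^{1,\infty}$, and let $u$ be bounded and divergence-free, with bounded vorticity.
If $\st\Omega_0$ and $\st{\nabla\rho}_0$ are finite, then $u\in W^{1,\infty}$ and $\d_Xu,\,\d_X\rho\in\B$.
\end{coroll}

\begin{proof}
Lemma \ref{l:calc} (ii) shows that $\st u_1$ and $\st\rho_1$ are finite. Apply lemma \ref{l:lip}, then lemma \ref{l:calc} (i).
\end{proof}

In case (a) and for bounded $f$, we have
$$
\Delta_j\div(fX)-Z_j\Delta_jf=\Delta_j\div\bigl(f(X-S_jX)\bigr)+\Delta_j(f\,\div S_jX)+[\Delta_j,Z_j]f=O(2^{j(1-\veps)})\,.
$$
So the hypothesis $\div(fX)\in\mc C^{\veps-1}$, made in \cite{F12} for $f=\Omega_0$ and $f=\nabla\rho_0$, implies $\st f_0<\infty$.
Moreover, \eqref{eq:old} with $1<q<\infty$ implies that $u_0$ is bounded and, by Calder\'on-Zygmund theory, that $\nabla u_0\in L^q$.

\subsection{Transport and elliptic equations}\label{ss:ell}

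The next estimate is essentially due to Vishik \cite{V}.

\begin{lemma}\label{l:comp}
Let $\psi$ be a measure preserving bijection of $\R^N$ such that $\psi$ and $\psi^{-1}$ are $L$-Lipschitz. Then
$$
\bigl\|\Delta_j\bigl(b\;(\Delta_kf)\circ\psi\bigr)\bigr\|\lesssim L\,2^{-|j-k|}\,\|b\|_{W^{1,\infty}}\|\Delta_kf\|\,.
$$
Moreover, $\|f\circ\psi\|_\B\lesssim L\|f\|_\B$ and $\|f\circ\psi\|_\M\leq L^{N/2}\|f\|_\M$.
\end{lemma}

\begin{proof}
For $j\geq k$, use Bernstein's inequalities. For $j<k$, write $\Delta_kf=\div F$ with $\|F\|\lesssim2^{-k}\|\Delta_kf\|$,
change variables by $\psi$ in the convolution and integrate by parts. The bound in $\B$ then follows from \eqref{eq:ell}.
The bound in $\M$ holds because $\psi(B(x,r))\subset B(\psi(x),Lr)$.
\end{proof}

Let us now justify \eqref{eq:DG}. By the De Giorgi-Nash theorem (see chapter 8 of \cite{GT}), there is $\alpha\in\,]0,1]$ such that,
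for $r\leq r'/4$, the oscillation of $\phi$ on $B(x,2r)$ is at most $C(r/r')^\alpha$ times its quadratic mean oscillation on $B(x,r')$.
The inequalities of Caccioppoli and Poincar\'e turn this into \eqref{eq:DG}, with $\sigma_*=1-\alpha$.

For $N=2$ we use the weighted Wirtinger inequality of Piccinini and Spagnolo \cite{PS}. It states that, on the unit circle, if $1/\rho^*\leq k\leq1/\rho_*$ and $\int kf=0$, then
$$
\int kf^2\leq\frac1{\alpha_*^2}\int k\,(f')^2\,,\qquad\mbox{where}\qquad\alpha_*=\frac4\pi\arctan\sqrt{\frac{\rho_*}{\rho^*}}\,.
$$
Let $I(r)=\int_{B(x,r)}a|\nabla\phi|^2$, and let $c_r$ be the mean of $\phi$ on $\d B(x,r)$ with weight $a$. For almost every $r$,
$$
I(r)=\int_{\d B(x,r)}a\,(\phi-c_r)\,\d_r\phi\leq\frac r{2\alpha_*}\,I'(r)\,.
$$
So $r^{-2\alpha_*}I(r)$ is nondecreasing, which gives \eqref{eq:DG} with the exponent \eqref{eq:sigma}.

Campanato's comparison argument (see \cite{Ca}) now provides the bound which replaces the energy estimate.

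\begin{lemma}\label{l:ell}
Let $\sigma_*<\sigma\leq N/2$ and $1/\rho^*\leq a\leq1/\rho_*$. If $\nabla\Pi$ and $F$ belong to $\M$ and $-\div(a\nabla\Pi)=\div F$, then
$\|\nabla\Pi\|_\M\leq C\|F\|_\M$, with $C=C(N,\sigma,\rho_*,\rho^*)$.
\end{lemma}

\begin{proof}
Let $r\geq1$ and $k>1$. On $B'=B(x,kr)$, split $\Pi=\phi+\Pi'$, where $\Pi'\in H^1_0(B')$ solves the same equation as $\Pi$.
Then $\|\nabla\Pi'\|_{L^2}\lesssim\|F\|_{L^2(B')}$, and \eqref{eq:DG} applies to $\phi$. Thus
$$
\|\nabla\Pi\|_{L^2(B(x,r))}\leq Ck^{\sigma_*-N/2}\|\nabla\Pi\|_{L^2(B')}+C\|F\|_{L^2(B')}\,.
$$
It follows that $\|\nabla\Pi\|_\M\leq Ck^{\sigma_*-\sigma}\|\nabla\Pi\|_\M+Ck^{N/2-\sigma}\|F\|_\M$, and we take $k$ large.
\end{proof}

\section{Propagation of striated regularity}\label{s:proof}

We prove theorem \ref{t:main} under a slightly weaker decay assumption, which has the advantage of being preserved in time:
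\begin{equation}\label{eq:ubar}
u_0-\bar u\in\M\quad\mbox{for some divergence-free }\ \bar u\in W^{1,\infty}\cap L^p\ \mbox{ with }\ \nabla\bar u\in L^q.
\end{equation}
The theorem corresponds to $\bar u=u_0$. By H\"older's inequality, $\bar F:=\bar u\cdot\nabla\bar u$ belongs to $\M$.
Constants may now depend on $N$, $\ell$, $p$, $q$, $\rho_*$, $\rho^*$ and on an upper bound for the norms of $\bar u$ in \eqref{eq:ubar}.

We write $a=1/\rho$, $\,g=\nabla\Pi$, $\,b=ag$ and $v=u-\bar u$, so that $D_tu=-b$. We also introduce the functions of time
\begin{gather*}
U=\|\nabla u\|,\qquad W=\|\Omega\|,\qquad A=\|\nabla\rho\|,\qquad G=\|g\|,\qquad V=\int_0^t(1+U)\,,\\
Y=\|\d_Xu\|_\B,\qquad R=\|\d_X\rho\|_\B,\\
E=1+\|u\|+W+A+\|v\|_\M+\Lambda+\Gamma+Y+R\,,
\end{gather*}
where $\Lambda$ and $\Gamma$ refer to $X(t)$. Initial values carry the subscript $0$.

\subsection{A priori estimates}

Consider a solution for which $E$ and $U$ are bounded, and such that $g\in L^1_t(W^{1,\infty})\cap L^\infty_t(\M)$.
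The flow from time $s$ to time $t\geq s$ preserves the measure and is bi-Lipschitz with constant $e^{V(t)-V(s)}$.
Transport equations are understood in integrated form, along almost every trajectory.

\subsubsection{Density, velocity and vorticity}

The density is constant along trajectories, so it stays in $[\rho_*,\rho^*]$. Next, $D_t\nabla u=-(\nabla u)^2-\nabla b$, and the skew-symmetric part of $\nabla b$
is $O(|\nabla a|\,|g|)$. Therefore
\begin{equation}\label{eq:basic}
A\leq A_0\,e^V,\qquad\|u\|\leq\|u_0\|+C\int_0^tG\,,\qquad W\leq W_0+C\int_0^t(UW+AG)\,.
\end{equation}
The stretching term $UW$ is absent if $N=2$.

We also have $D_tv=-\bar F-v\cdot\nabla\bar u-b$. Gronwall's lemma along trajectories and lemma \ref{l:comp} give
\begin{equation}\label{eq:v0}
\|v\|_\M\lesssim e^{CV}\Bigl(\|v_0\|_\M+\int_0^te^{-CV}\bigl(1+\|g\|_\M\bigr)\Bigr)\,.
\end{equation}
This step does not require us to know beforehand that $v(t)\in\M$.

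\subsubsection{The pressure term}

Since $Q(u,u)=Q(\bar u,\bar u)+Q(v,u+\bar u)$, the pressure solves
$$
-\div(a\nabla\Pi)=Q=\div\bigl(\bar F+v\cdot\nabla(u+\bar u)\bigr)\,.
$$
From lemma \ref{l:ell}, inequality \eqref{eq:v0} and Gronwall's lemma, we obtain
\begin{equation}\label{eq:v}
\|g\|_\M\lesssim1+(1+U)\|v\|_\M\qquad\mbox{and}\qquad\|v\|_\M\lesssim(1+\|v_0\|_\M)\,e^{CV}.
\end{equation}
For high frequencies we follow \cite{DF} and use the non-divergence form
\begin{equation}\label{eq:lap}
\Delta\Pi=-\rho\,Q+b\cdot\nabla\rho\,.
\end{equation}
It shows that $\|\Delta\Pi\|\lesssim U^2+AG$, whence
\begin{equation}\label{eq:hol}
[g]_\gamma+[ag]_\gamma+[a^2g]_\gamma\lesssim(1+A)\,G+U^2.
\end{equation}

By lemma \ref{l:Q} and the bound $\|\Delta_0Q\|\lesssim U\|u\|$, all the blocks $\Delta_kQ$ are $O(U(W+\|u\|))$.
By lemma \ref{l:comp} with $\psi={\rm Id}$, the same is true of the blocks of $\rho\,Q$, up to a factor $1+A$. So, for every $k\geq0$,
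$$
G\leq\|S_kg\|+\sum_{j>k}\|\Delta_jg\|\lesssim2^{kN/2}\|g\|_\M+2^{-k}(1+A)\bigl(U(W+\|u\|)+G\bigr)\,.
$$
Taking $2^k$ comparable to a large multiple of $1+A$, we get
\begin{equation}\label{eq:G}
G\lesssim(1+A)^{N/2}\|g\|_\M+U\,(W+\|u\|)\,.
\end{equation}

\subsection{A priori estimates for striated regularity}

\subsubsection{The vector-fields, the density and the velocity}

For Lipschitz $f$, the chain rule gives $(\d_{X(t)}f)\circ\psi_t=\d_{X_0}(f\circ\psi_t)$. Hence
$$
D_tX=\d_Xu\,,\qquad D_t\d_X\rho=0\,,\qquad D_t\d_Xu=-\d_Xb\,.
$$
Integrating the same identity, for a test function $f$, shows that $(\div X(t))\circ\psi_t=\div X_0$ in case (b).
Furthermore, the differential of $\psi_t$ carries the hyperplanes attached to $X_0$ to admissible hyperplanes for $X(t)$. Together with lemma \ref{l:comp}, this yields
\begin{gather}
\Lambda\leq\Lambda_0\,e^V,\qquad R\lesssim R_0\,e^V,\label{eq:LR}\\
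\Gamma\lesssim e^V\Bigl(\Gamma_0+\int_0^te^{-V}Y\Bigr),\qquad Y\lesssim e^V\Bigl(Y_0+\int_0^te^{-V}\|\d_Xb\|_\B\Bigr)\,.\label{eq:GY}
\end{gather}

Inequality \eqref{eq:alg} gives at once $U\lesssim W+\Lambda Y$. For a sharper bound, fix the time and choose integers $J$ and $K$ such that
\begin{equation}\label{eq:J}
\Lambda\,\Gamma\,\kappa_J\leq c_0\qquad\mbox{and}\qquad0\leq K\leq J\,.
\end{equation}
We have $\|\nabla S_Ju\|\lesssim2^{-J}\|u\|+JW$ and $\st u_1\lesssim Y+\Gamma U$. After decreasing $c_0$ if necessary, lemma \ref{l:lip} implies
\begin{equation}\label{eq:U}
U\lesssim2^{-J}\|u\|+(J+1)\,W+\Lambda\kappa_JY\,.
\end{equation}

\subsubsection{The pressure term}

Let us apply lemmas \ref{l:calc} and \ref{l:Q} to the two terms of \eqref{eq:lap}. Taking \eqref{eq:hol} into account, we find
\begin{align*}
\st{\rho\,Q}_0&\lesssim U(Y+\Gamma U)+\Gamma AU^2,\\
\st{b\cdot\nabla\rho}_0&\lesssim G(R+\Gamma A)+\Gamma A\bigl((1+A)G+U^2\bigr)\,.
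\end{align*}
By lemma \ref{l:calc} (ii), it follows that
$$
\st g_1\lesssim H:=UY+GR+\Gamma\,(1+A)\,(U^2+AG)\,.
$$
The important point is that $H$ does not involve $\|\nabla^2\Pi\|$.

By lemma \ref{l:Q} again, $\|\dot\Delta_j\Delta\Pi\|\lesssim UW+2^{-j}AU^2+AG$ for all $j\in\Z$. We sum this bound over $-K<j\leq J$,
use $\|\nabla S_{-K}g\|\lesssim2^{-K}G$, and estimate the frequencies above $2^J$ by lemma \ref{l:lip}. The result is
\begin{equation}\label{eq:hess}
\|\nabla g\|\lesssim P+\Lambda\kappa_JH\,,\qquad P:=U^2+(J+1)(UW+AG)+2^{-K}G+2^KAU^2.
\end{equation}
Now use lemma \ref{l:calc} (i) and \eqref{eq:J}. Since $\d_Xb=a\,\d_Xg-a^2g\,\d_X\rho$, we obtain from \eqref{eq:prod} and \eqref{eq:hol}
\begin{equation}\label{eq:Xb}
\|\d_Xg\|_\B\lesssim H+\Gamma P\qquad\mbox{and}\qquad\|\d_Xb\|_\B\lesssim(1+A)(H+\Gamma P)+RU^2.
\end{equation}

\subsection{Final estimates}

Take $K=0$, and let $J$ be the least integer such that $E^2\kappa_J\leq c_0$. The bound $U\lesssim E^2$ and inequalities \eqref{eq:v}, \eqref{eq:G}, \eqref{eq:hess} and \eqref{eq:Xb} show that
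\begin{equation}\label{eq:Phi}
1+U+\|g\|_{W^{1,\infty}}+\|g\|_\M+\|\d_Xg\|_\B+\|\d_Xb\|_\B\leq\Phi(E)
\end{equation}
for some nondecreasing function $\Phi$. After enlarging $\Phi$, we deduce from \eqref{eq:basic}, \eqref{eq:v}, \eqref{eq:LR} and \eqref{eq:GY} that
$$
E(t)\leq C\exp\Bigl(C\int_0^t\Phi(E)\Bigr)\Bigl(E_0+\int_0^t\Phi(E)\Bigr)\,.
$$
The right-hand side is continuous in $t$. A bootstrap on it gives a constant $C_1$ and a time $T>0$, depending only on an upper bound for $E_0$, such that
\begin{equation}\label{eq:final}
E(t)\leq C_1E_0\qquad\mbox{for }\ t\leq T\,.
\end{equation}

\subsection{Proof of existence}

We rely on the following special case of theorems 1 and 2 of \cite{DF}.

\begin{prop}\label{p:DF}
Let $\rho_0\in\mc C^{1+\gamma}$ have a positive lower bound, and let $u_0\in\mc C^{1+\gamma}\cap L^2$ be divergence-free.
Then \eqref{eq:E} has a local solution with $\rho,u\in L^\infty_t(\mc C^{1+\gamma})$, $u\in\mc C^1_t(L^2)$ and
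$\nabla\Pi\in\mc C_t(L^2)\cap L^1_t(\mc C^{1+\gamma})$. It can be continued as long as $\int(\|\nabla u\|+\|\nabla\Pi\|_{\mc C^\gamma})\,dt$ is finite.
\end{prop}

By Galilean invariance, a constant vector may be added to $u_0$.

\subsubsection{Approximate solutions}

Let $\chi_r=\chi(\cdot/r)$ with $r\geq1$, and let $\mathbb P$ be the Leray projector. For a divergence-free $w\in\mc C^\infty_b$, define
$$
\mc T_rw:=\mathbb P(\chi_rw)=\chi_rw-\nabla\Delta^{-1}(w\cdot\nabla\chi_r)\,,
$$
which lies in every Sobolev space $H^s$. The function $w\cdot\nabla\chi_r$ is $O(\|w\|/r)$ and is supported in $B(0,2r)$, so $\|\mc T_rw\|\lesssim\|w\|$.
It also tends to $0$ in $W^{2,2N}$ as $r\to\infty$. By the Calder\'on-Zygmund and Sobolev inequalities,
\begin{equation}\label{eq:trunc}
\nabla\mc T_rw-\chi_r\nabla w\longrightarrow0\qquad\mbox{in }\ W^{1,\infty}.
\end{equation}
So, along a sequence of radii, $\mc T_rw\to w-c(w)$ locally uniformly, for some constant $c(w)=O(\|w\|)$.
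The operators $\mc T_r$ are uniformly bounded for the norms of $L^p$ and of $\M$; for the latter, use lemma \ref{l:ell} with constant $a$.
In particular, $c(w)=0$ if $w\in\M$, or if $w\in L^p$ with $p<\infty$.

If $q\geq N$, set $\bar c=0$. If $q<N$, let $\bar c$ be the constant such that $\bar u-\bar c\in L^{Nq/(N-q)}$; it vanishes when $p<\infty$.
Let $h\geq0$ be a mollifier, let $w^n=h_{1/n}*\bar u-\bar c$, and define
$$
\rho^n_0=h_{1/n}*\rho_0\,,\qquad\bar u^n=\mc T_{r_n}w^n+c(w^n)+\bar c\,,\qquad u_0^n=\bar u^n+\mc T_{r_n}(h_{1/n}*v_0)\,.
$$
We choose $r_n$ so large that the errors in \eqref{eq:trunc} are at most $1/n$, and that $\bar u^n\to\bar u$ and $u^n_0\to u_0$ locally uniformly.

By H\"older's inequality, $\|w^n\otimes\nabla\chi_r\|_{L^q}$ is bounded independently of $n$ and $r$, both for $q\geq N$ and for $q<N$.
Hence $(u_0^n,\bar u^n)$ satisfies \eqref{eq:ubar} with uniform bounds. We keep the family $X_0$ unchanged.
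By lemma \ref{l:calc} (i) and (ii), \eqref{eq:prod} and \eqref{eq:trunc}, the sequences $\d_{X_0}\rho_0^n$ and $\d_{X_0}u_0^n$ are bounded in $\B$.
Thus $E^n_0$ is bounded in terms of $E_0$.

Let $(\rho^n,u^n,g^n)$ be the solutions given by proposition \ref{p:DF}. The functions $\nabla\rho^n$, $\nabla u^n$ and $\nabla\psi^n$ belong to $\mc C^\gamma$,
and $u^n-\bar u^n\in L^2$. So, by \eqref{eq:prod} and lemma \ref{l:comp}, $E^n$ is locally bounded in time, and the a priori estimates apply.
By \eqref{eq:Phi}, \eqref{eq:final} and the continuation criterion, all these solutions exist on a common interval $[0,T]$, where they are uniformly bounded.

\subsubsection{Passage to the limit}

The functions $\rho^n$ and $u^n$ are bounded in $W^{1,\infty}([0,T]\times\R^N)$. Up to a subsequence, they converge locally uniformly, while their derivatives and $g^n$
converge weakly-$*$. The limit solves \eqref{eq:E} and belongs to the class \eqref{eq:class}. The flows and their inverses converge locally uniformly as well.

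Fix $t$. The fields $X^n(t)$ are bounded in $\B$, hence equicontinuous by \eqref{eq:ell}. Since $X^n(t)\circ\psi^n_t=\d_{X_0}\psi^n_t$ tends weakly-$*$ to $\d_{X_0}\psi_t$,
they converge locally uniformly to $X(t)$. The bound on $\Lambda$ passes to the limit by compactness of the set of hyperplanes.
Moreover, $\d_{X^n}u^n\to\d_Xu$ and $\d_{X^n}\rho^n\to\d_X\rho$ weakly-$*$. By Fatou's lemma, $E$ is bounded on $[0,T]$.
Therefore \eqref{eq:Phi} and \eqref{eq:final} hold for the limit, and this gives all the properties claimed in theorem \ref{t:main}.

\subsection{Uniqueness}

Take two solutions in the class \eqref{eq:class} with the same data, and write $\delta u=u^1-u^2$, and similarly for $a$ and $g$.
By \eqref{eq:v0}, $\delta u\in L^\infty([0,T];\M)$. We have
\begin{gather*}
(\d_t+u^1\cdot\nabla)\delta a=-\delta u\cdot\nabla a^2,\qquad
(\d_t+u^1\cdot\nabla)\delta u=-\delta u\cdot\nabla u^2-a^1\delta g-\delta a\,g^2,\\
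-\div(a^1\delta g)=\div\bigl(\delta a\,g^2+\delta u\cdot\nabla(u^1+u^2)\bigr)\,.
\end{gather*}
The first equation shows that $\delta a\in L^\infty([0,T];\M)$. Let $y=\|\delta a\|_\M+\|\delta u\|_\M$. Lemma \ref{l:ell} gives $\|\delta g\|_\M\leq Cy$,
and then lemma \ref{l:comp} gives $y(t)\leq C\int_0^ty$. So $y\equiv0$, and theorem \ref{t:main} is proved.

\section{On the lifespan}\label{s:life}

In this section $\B=\mc C^\veps$. We denote by $T^*$ the supremum of the times $T$ for which the conclusions of theorem \ref{t:main} hold.

\begin{theo}\label{t:life}
\begin{itemize}
\item[(i)] If $T^*<\infty$, then $\int_0^{T^*}\|\nabla u\|_{L^\infty}\,dt=\infty$.
\item[(ii)] Let $N=2$. There is $c>0$ such that
$$
T^*\geq c\,\log\log\frac1{\|\nabla\rho_0\|_{L^\infty}}\qquad\mbox{whenever}\qquad\|\nabla\rho_0\|_{L^\infty}\leq c\,.
$$
The constant $c$ depends only on $\veps$, $p$, $q$, $\rho_*$, $\rho^*$ and on an upper bound for $\Lambda(X_0)$ and for the norms of the data in theorem \ref{t:main}.
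\end{itemize}
\end{theo}

Note that in (ii) neither $\rho^*-\rho_*$ nor $\|\d_{X_0}\rho_0\|_{\mc C^\veps}$ has to be small.

\begin{proof}
Assumption \eqref{eq:ubar} holds at every time with $\bar u=u_0$. We can thus restart the solution from any $t_0<T^*$, for a time which depends only on an upper bound for $E(t_0)$.
So it is enough to control $E$.

(i) Suppose that $V$ is bounded on $[0,T^*[$. Then so are $A$, $R$, $\Lambda$ and $\|v\|_\M$, and \eqref{eq:G} gives $G\lesssim(1+U)(1+W+\|u\|)$.
By \eqref{eq:basic} and Gronwall's lemma, $W$ and $\|u\|$ are bounded. Hence $G\lesssim1+U$.

Let $y=2+\Gamma+Y$. Since $\kappa_J=C2^{-J\veps}$, we can choose $J\lesssim\log y$ such that $\Lambda y\kappa_J\leq c_0$.
Then \eqref{eq:U} gives $U\lesssim\log y$, and \eqref{eq:Xb} with $K=0$ gives $\|\d_Xb\|_\B\lesssim(1+U)\,y\log y$. By \eqref{eq:GY},
$$
y(t)\leq C+C\int_0^t(1+U)\,y\log y\,.
$$
Osgood's lemma shows that $y$ is bounded. So $E$ is bounded too, and the solution extends beyond $T^*$, a contradiction.

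(ii) Let $L(t)=L_0e^{\mu t}$, where $\mu\geq1$ and $L_0\geq1$ will be fixed later; the constants below do not depend on them. Assume that
\begin{equation}\label{eq:boot}
E\leq e^L\quad\mbox{and}\quad V\leq L\qquad\mbox{on }\ [0,t_1[\,.
\end{equation}
By \eqref{eq:v} and \eqref{eq:G}, $G\leq e^{CL}$. So we can take $J=K\lesssim L$ such that $\Lambda(\Gamma+Y)\kappa_J\leq c_0$ and $2^{-J}(\|u\|+G)\leq1$.
Since $A\leq A_0e^L$ and $t\leq L$, and since there is no stretching in \eqref{eq:basic}, there exists $C_2$ such that the condition
\begin{equation}\label{eq:small}
A_0\,e^{C_2L(t_1)}\leq1
\end{equation}
implies $A(2^J+G)\leq1$ and $W\leq W_0+1$ on $[0,t_1[$.

Assume \eqref{eq:small}. Then \eqref{eq:U} gives $U\lesssim L$, so that $V\lesssim L/\mu$. From \eqref{eq:basic}, \eqref{eq:v}, \eqref{eq:G}, \eqref{eq:LR} and Gronwall's lemma we get
$$
\|u\|+\|v\|_\M+\Lambda+R\lesssim e^{CV}\qquad\mbox{and}\qquad G\lesssim L\,e^{CV}.
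$$
Moreover $P\lesssim L^2$, and \eqref{eq:Xb} becomes $\|\d_Xb\|_\B\lesssim LY+L^2\Gamma+L^2e^{CV}$.
Call $y_1$ and $y_2$ the two brackets in \eqref{eq:GY}, and set $z=Ly_1+y_2$. Then
$$
z'\leq(\mu+CL)\,z+CL^2e^{CV}.
$$
Integrating, we find $z\lesssim L^3e^{CL/\mu}$, and therefore $E\lesssim L^3e^{CL/\mu}$.

We now fix $\mu$ large, and then $L_0$ large, in such a way that these bounds give $E\leq e^{L/2}$ and $V\leq L/2$, and that $\max\{C_1,E_0\}\leq e^{L_0/2}$.
By \eqref{eq:final}, property \eqref{eq:boot} holds for some $t_1>0$. Restarting slightly before $t_1$, we see that it extends beyond $t_1$ as long as \eqref{eq:small} is true.
Consequently,
$$
T^*\geq\frac1\mu\,\log\frac{\log(1/A_0)}{C_2L_0}\,,
$$
which proves (ii).
\end{proof}

\section{Vortex patches with endpoint regularity}\label{s:patch}

Let $N=2$. We say that a bounded open set $D$ is of class $B^1_{\infty,1}$ if $D=\{\phi>0\}$ for some $\phi\in B^1_{\infty,1}$ with $\inf(|\phi|+|\nabla\phi|)>0$.
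Every bounded $\mc C^1$ domain whose normal has a Dini modulus of continuity $\varphi$ is of this kind. Indeed, gluing local equations by a partition of unity
gives a function $\phi$ with $\|\Delta_j\nabla\phi\|\lesssim\varphi(2^{-j})+2^{-j}$. An example is $\varphi(r)=|\log r|^{-s}$ near $r=0$, for any $s>1$.

We call a function \emph{piecewise H\"older} with respect to $D$ if it has the form $f_1+f_2\mathbf 1_D$, with $f_1,f_2\in\mc C^\theta(\R^2)$ for some $\theta\in\,]0,1[$.

\begin{theo}\label{t:patch}
Let $D_0$ be of class $B^1_{\infty,1}$. Let $\rho_0\in W^{1,\infty}$ satisfy $\rho_*\leq\rho_0\leq\rho^*$, and let $u_0$ be obtained by the Biot-Savart law from a compactly supported vorticity $\omega_0$.
Assume that $\omega_0$ and $\nabla\rho_0$ are piecewise H\"older with respect to $D_0$.

Then \eqref{eq:E} has a unique local solution in the class \eqref{eq:class}, with $\M=L^2$, and $\psi_t(D_0)$ is of class $B^1_{\infty,1}$ for all $t\in[0,T]$.
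\end{theo}

\begin{proof}
Let $\phi$ define $D_0$. The fields $\nabla^\perp\phi=(-\d_2\phi,\d_1\phi)$ and $(\phi,0)$ form a non-degenerate family in $B^0_{\infty,1}$, with bounded divergence.
We claim that $f=\mathbf 1_{D_0}$ satisfies $\sum_j2^{-j}\tau_j(f)<\infty$.

The second field is Lipschitz and annihilates $f$. So, for this field, $\tau_j(f)=O(1)$ by \eqref{eq:comm}.

For the first field, let $f_j$ be the characteristic function of $\{S_j\phi>0\}$. Then $Z_jf_j=0$, and \eqref{eq:comm} gives $\|Z_j\Delta_jf_j\|\lesssim2^jx_j^*$.
The difference $f-f_j$ vanishes outside $\{|\phi|\leq\eta_j\}$, where $\eta_j=\|\phi-S_j\phi\|$. For large $j$, $|\nabla\phi|$ is bounded below on this set.
As $\nabla\phi$ is uniformly continuous, the set meets each disc of radius $2^{-j}$ in measure $O(2^{-j}\eta_j)$. Thus $\|\Delta_j(f-f_j)\|\lesssim2^j\eta_j$, and
$$
2^{-j}\tau_j(f)\lesssim x_j^*+2^j\eta_j\,.
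$$
The right-hand side is summable because $\phi\in B^1_{\infty,1}$. The claim is proved.

Choose a weight of type (b) for which $(x_j)$, $(2^{-j}\tau_j(f))$ and $(2^{-j\theta})$ belong to $\ell$. By lemma \ref{l:calc} (iii), $\st{\omega_0}_0$ and $\st{\nabla\rho_0}_0$ are finite.
By corollary \ref{c:data}, theorem \ref{t:main} applies with $p=\infty$ and $q=2$.

Finally, $\psi_t(D_0)=\{\phi_t>0\}$ with $\phi_t=\phi\circ\psi_t^{-1}$. Since the flow preserves area, $\nabla^\perp\phi_t$ is the evolution of $\nabla^\perp\phi$.
Hence $\phi_t\in B^1_{\infty,1}$, and $\inf(|\phi_t|+|\nabla\phi_t|)>0$ because $\psi_t$ is bi-Lipschitz.
\end{proof}

\section{Optimality of the decay condition}\label{s:opt}

We now prove theorem \ref{t:opt}. Set $a_*=1/\rho^*$, $a^*=1/\rho_*$ and $\bar a=(a_*+a^*)/2$. The hypothesis means that
$$
\beta:=1-\frac2p-\frac2q\;>\;\alpha_*=1-\sigma_*\,.
$$

\subsection{Reduction to a stationary problem}

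Suppose that a solution exists with $\rho$ and $u$ bounded and Lipschitz in $(t,x)$. Then $g=-\rho D_tu$ is a bounded gradient, and $-\div(ag)=\div\div(u\otimes u)$.
For all $\phi,\tphi\in\mc C^\infty_c(\R^2)$ and almost every $t$, we deduce that
$\int\nabla^2\phi:u\otimes u=\int g\cdot(a\nabla\phi-\nabla^\perp\tphi)$. Letting $t\to0$, we get
\begin{equation}\label{eq:dual}
\int\nabla^2\phi:u_0\otimes u_0\;\leq\;C\,\bigl\|a_0\nabla\phi-\nabla^\perp\tphi\bigr\|_{L^1}\,,
\end{equation}
with $C$ independent of $\phi$ and $\tphi$. We shall violate this inequality by means of the following building blocks.

\begin{prop}\label{p:block}
There exists $\alpha<\beta$ with the following property. For all large $R$, one can find smooth $a_R$, $u_R$, $\phi_R$ and $\tphi_R$ such that, with constants independent of $R$:
\begin{itemize}
\item[(i)] $a_R-\bar a$, $u_R$, $\phi_R$ and $\tphi_R$ have compact support, $a_*\leq a_R\leq a^*$ and $\div u_R=0$;
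\item[(ii)] $\|u_R\|_{L^p}+\|\nabla u_R\|_{L^q}\leq C$, and $\|\nabla^ka_R\|+\|\nabla^ku_R\|\leq C_k$ for all $k\geq0$;
\item[(iii)] $\|a_R\nabla\phi_R-\nabla^\perp\tphi_R\|_{L^1}\lesssim R^\alpha$ \ and \ $\int\nabla^2\phi_R:u_R\otimes u_R\gtrsim R^\beta$.
\end{itemize}
\end{prop}

Granting this, choose points $x_n$ so that the translates by $x_n$ of the blocks with $R=2^n$ have disjoint supports. Summing over large $n$, set
$$
\frac1{\rho_0}=\bar a+\sum_n(a_{2^n}-\bar a)(\cdot-x_n)\qquad\mbox{and}\qquad u_0=\sum_nn^{-2}\,u_{2^n}(\cdot-x_n)\,.
$$
These data have the regularity and the integrability stated in theorem \ref{t:opt}. If a solution existed, \eqref{eq:dual} would give
$n^{-4}2^{n\beta}\lesssim2^{n\alpha}$ for all large $n$, which is false. So it only remains to prove the proposition.

\subsection{Construction of the blocks}

We identify $\R^2$ with $\mathbb C$. Call a triple $(a,\phi,\tphi)$ \emph{exact} if $a\nabla\phi=\nabla^\perp\tphi$.
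Exactness is preserved under composition with holomorphic maps. When $a=\bar a$, it means that $\phi-i\tphi/\bar a$ is holomorphic.

\subsubsection{A singular exact triple}

We start from the extremal example of \cite{PS}. Let $k_*(\theta)$ equal $a^*$ for $|\theta|<\pi/4$ modulo $\pi$, and $a_*$ elsewhere.
Define $f_*$ by $f_*(\theta+\pi)=-f_*(\theta)$ and
$$
f_*(\theta)=\frac{\cos(\alpha_*\theta)}{\cos(\alpha_*\pi/4)}\ \mbox{ on }\Bigl[-\frac\pi4,\frac\pi4\Bigr],\qquad
f_*(\theta)=\frac{\sin(\alpha_*(\pi/2-\theta))}{\sin(\alpha_*\pi/4)}\ \mbox{ on }\Bigl[\frac\pi4,\frac{3\pi}4\Bigr].
$$
Since $\tan^2(\alpha_*\pi/4)=a_*/a^*$, both $f_*$ and $k_*f_*'$ are continuous, and $(k_*f_*')'+\alpha_*^2k_*f_*=0$.
So the Rayleigh quotient $\int k(f_*')^2/\min_c\int k(f_*-c)^2$ equals $\alpha_*^2$ for $k=k_*$.

Choose a smooth $k$ with values in $[a_*,a^*]$, equal to $\bar a$ near $\theta=0$, and so close to $k_*$ in $L^1$ that this quotient is less than $\beta^2$.
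The first positive eigenvalue $\alpha^2$ of the periodic problem $(kf')'+\alpha^2kf=0$ then satisfies $0<\alpha<\beta$.
If $f$ is a corresponding eigenfunction, the triple
$$
\bigl(k(\theta),\;r^\alpha f(\theta),\;\alpha^{-1}r^\alpha k(\theta)f'(\theta)\bigr)
$$
is exact away from the origin.

Compose it with the map $z\mapsto z^2/(z^2-1)$, and subtract from the last two components their limits at infinity.
We obtain a triple $(a,\phi,\tphi)$ which is smooth and exact outside $\{0,1,-1\}$. Let $d$ be the distance to this set. For $d\leq1$,
\begin{equation}\label{eq:near}
|\nabla^na|\leq C_nd^{-n}\qquad\mbox{and}\qquad|\phi|+|\tphi|+d\,|\nabla\phi|+d\,|\nabla\tphi|\lesssim d^{-\alpha}.
\end{equation}
Since $z^2/(z^2-1)=1+O(|z|^{-2})$, for large $|z|$ we have
\begin{equation}\label{eq:far}
a=\bar a\qquad\mbox{and}\qquad|\phi|+|\tphi|\lesssim|z|^{-2}.
\end{equation}
In that region $\zeta:=\phi-i\tphi/\bar a$ is holomorphic and not constant. We fix there a closed disc $D$, on a neighbourhood of which $\zeta$ is one-to-one.

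\subsubsection{Inclusions and vortices}

Next we make $\nabla^2\phi$ large in $D$ without changing the triple elsewhere. We use a smooth version of the neutral inclusions of Hashin and Shtrikman \cite{HS}.
Let $m(r)$ be smooth, with $m-1$ small, not identically zero, and compactly supported in $]1/2,1[$. Set
$$
F(r)=\exp\int_1^rm(s)\,\frac{ds}s\,,\qquad a^\circ(r)=\frac{\bar a}{m(r)}\exp\int_1^r\Bigl(\frac1{m(s)}-m(s)\Bigr)\frac{ds}s\,,
$$
and let $\phi^\circ=F\cos\theta$ and $\tphi^\circ=-a^\circ mF\sin\theta$, as functions of $y=re^{i\theta}$.
We have $rF'=mF$ and $r(a^\circ mF)'=a^\circ F$, so $(a^\circ,\phi^\circ,\tphi^\circ)$ is exact.
It is smooth, because $a^\circ$ is constant and $F$ is linear near $0$. It equals $(\bar a,y_1,-\bar ay_2)$ outside a compact subset of the open unit disc.
If $m-1$ is small enough, then $a_*\leq a^\circ\leq a^*$.

The function $\phi^\circ-y_1$ has compact support and is not zero. Hence $\d_1^2\phi^\circ>0$ on some open set. Let $\eta\neq0$ be a test function supported there, and let
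$u^\circ=\nabla^\perp(n^{-1}\eta\sin ny_2)$. As $n\to\infty$, the integral
$$
c_1:=\int\nabla^2\phi^\circ:u^\circ\otimes u^\circ
$$
tends to $\frac12\int\eta^2\d_1^2\phi^\circ>0$. We fix $n$ so that $c_1>0$.

Now set $s=R^{2/q-2/p-1}$. Since $q\leq p$ and $2/q<1$, we have $s\geq1/R$, and $s\to0$ as $R\to\infty$.
The set $\zeta(D)$ contains at least $cs^{-2}$ disjoint discs $B(\zeta_\nu,s)$; write $\zeta_\nu=\zeta(z_\nu)$.
On the preimage in $D$ of each of them, replace $(a,\phi,\tphi)$ by
$$
\bigl(a^\circ,\;{\rm Re}\,\zeta_\nu+s\,\phi^\circ,\;-\bar a\,{\rm Im}\,\zeta_\nu+s\,\tphi^\circ\bigr)\qquad\mbox{evaluated at}\quad\frac{\zeta(z)-\zeta_\nu}s\,.
$$
The new triple agrees with the old one near the boundary of each preimage, so it is still smooth and exact. We keep the same notation for it.
On $D$ we have $|\nabla^na|\leq C_ns^{-n}\leq C_nR^n$.

Let $y_\nu(z)=\zeta'(z_\nu)(z-z_\nu)/s$, and define the divergence-free field
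$$
u(z)=\sum_\nu\frac{|\zeta'(z_\nu)|}{\zeta'(z_\nu)}\;u^\circ\bigl(y_\nu(z)\bigr)\,,
$$
where the first factor acts as a rotation. As a function of $y_\nu$, the quantity $(\zeta(z)-\zeta_\nu)/s$ equals $y_\nu+O(s)$ in $\mc C^2(B(0,1))$, uniformly in $\nu$.
So, for small $s$, the terms of the sum have disjoint supports in $D$, and each of them contributes $s\,(c_1+O(s))$ to $\int\nabla^2\phi:u\otimes u$. Consequently,
\begin{equation}\label{eq:pair}
\|\nabla^nu\|\leq C_ns^{-n}\qquad\mbox{and}\qquad\int\nabla^2\phi:u\otimes u\gtrsim s^{-1}.
\end{equation}

\subsubsection{Truncation and scaling}

Multiply $a-\bar a$, $\phi$ and $\tphi$ by a standard cut-off function with values in $[0,1]$, which vanishes where $d\leq1/R$ or $|z|\geq2R$,
and which equals $1$ where $d\geq2/R$ and $|z|\leq R$. Nothing changes on $D$.
The triple is now smooth everywhere, and $\|\nabla^na\|\leq C_nR^n$. Exactness fails only in the two transition regions. By \eqref{eq:near} and \eqref{eq:far},
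\begin{equation}\label{eq:defect}
\|a\nabla\phi-\nabla^\perp\tphi\|_{L^1}\lesssim R^{-2}R^{1+\alpha}+R^2R^{-3}\lesssim R^{\alpha-1}.
\end{equation}

Finally, set
$$
(a_R,\phi_R,\tphi_R)(x)=(a,\phi,\tphi)(x/R)\qquad\mbox{and}\qquad u_R(x)=R^{-2/p}\,u(x/R)\,.
$$
Property (i) is clear. The field $u_R$ is supported in a set of area $O(R^2)$, and it satisfies $\|\nabla^nu_R\|\leq C_nR^{-2/p}(Rs)^{-n}$, with $Rs=R^{2/q-2/p}\geq1$.
This gives (ii). The scaling multiplies the left-hand side of \eqref{eq:defect} by $R$, and the integral in \eqref{eq:pair} by $R^{-4/p}$.
Since $R^{-4/p}s^{-1}=R^\beta$, we obtain (iii). This proves proposition \ref{p:block}, and with it theorem \ref{t:opt}.

\end{document}
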